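\documentclass[10pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[OT2,T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\dd}{\mathscr{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\D}{\mathsf{D}}

\begin{document}

\title{Operator-valued Haar shifts without off-diagonal terms}
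\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Conde-Alonso and
L\'opez-S\'anchez on the weak-type $(1,1)$ of Haar shift operators, cancellative
or not, acting on operator-valued functions over an arbitrary locally finite
Borel measure. The main tool is Cuculescu's construction, run with a delay that
matches the complexity of the shift. No Calder\'on-Zygmund decomposition is used,
and there is no off-diagonal term to estimate.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a locally finite Borel measure on $\R^d$ and let
$\dd=\bigcup_{k\in\Z}\dd_k$ be a dyadic lattice, where $\dd_k$ consists of the
cubes of side-length $2^{-k}$. A \emph{generalized Haar system} is a family of
scalar functions $\Phi=\{\phi_Q\}_{Q\in\dd}$ such that
\begin{enumerate}[\normalfont(a)]
\item $\phi_Q$ vanishes outside $Q$;
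\item $\phi_Q$ is constant on each dyadic child of $Q$;
\item $\phi_Q$ is zero or has norm one in $L_2(\mu)$.
\end{enumerate}
It is \emph{cancellative} if every $\phi_Q$ has integral zero, which we do not
require. Two such systems $\Phi$, $\Psi$, two integers $r,s\ge0$ and a bounded
family of symbols $\alpha^Q_{R,S}$ determine a \emph{Haar shift operator} of
complexity $(r,s)$,
\begin{equation}\label{eq:shift}
\Sha f=\sum_{Q\in\dd}\ \sum_{\substack{R\in\dd_r(Q)\\ S\in\dd_s(Q)}}
\alpha^Q_{R,S}\,\langle f,\phi_R\rangle\,\psi_S,
\qquad \langle f,\phi\rangle=\int_{\R^d}f\phi\,d\mu .
\end{equation}
Here $\dd_j(Q)$ is the set of dyadic subcubes of $Q$ lying $j$ generations below
it. Haar multipliers, paraproducts and the dyadic Hilbert transform are all of
this form.

For scalar functions and general $\mu$, the weak-type $(1,1)$ of these operators
was characterized by L\'opez-S\'anchez, Martell and Parcet \cite{LMP}.
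Conde-Alonso and L\'opez-S\'anchez \cite{CL} proved the operator-valued
inequality. Building on \cite{Pa}, they split the function into three diagonal
and three off-diagonal parts and estimate the shift on each. The simplest route
that we know of in the literature is due to Cadilhac, Conde-Alonso and Parcet.
They found a decomposition with a single off-diagonal part, and they point out,
omitting the details, that it gives the result easily
\cite[end of Section~1]{CCP}. That part comes without an $L_1$ bound, and for
$r\ge1$ it still needs an argument of its own (Remark~\ref{rem:offdiag}). In
this note we remove it. The proof that results consists of one telescoping sum
and two elementary properties of $\Sha$.

Our setting is that of \cite{CL}. Let $\M$ be a von Neumann algebra with a normal
semifinite faithful trace $\nu$, and equip
$\A=L_\infty(\mu)\overline\otimes\M$ with the trace $\tau=\int\nu(\cdot)\,d\mu$.
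We write $\|\cdot\|_p$ for the norm of $L_p(\A)$, $\tau\{|f|>t\}$ for the trace
of the spectral projection $1_{(t,\infty)}(|f|)$, and
$\|f\|_{1,\infty}=\sup_{t>0}t\,\tau\{|f|>t\}$. Let $\A_n\subset\A$ be the
subalgebra of functions that are constant on the cubes of $\dd_n$, let $\E_n$ be
the conditional expectation onto it, and put
\[
\D_n=\E_n-\E_{n-1},\qquad f_n=\E_nf,\qquad df_n=\D_nf .
\]
We call $h$ an \emph{$n$-th martingale difference} if $h=\D_nh$. We work with the
space $\St$ of \emph{step functions}, the finite sums of terms $x1_Q$ with
$x\in\M\cap L_1(\M)$ and $Q\in\dd$. It is dense in $L_1(\A)$ and in
$L_1(\A)\cap L_2(\A)$, and it is stable under every $\E_n$ and under
multiplication by elements of $\A_n$.

In place of a Calder\'on-Zygmund decomposition we use the following one, of
Gundy type. The integer $m$ is the delay.

\begin{ltheorem}\label{thm:A}
Let $f\in\St$ be positive, let $\lambda>0$, and let $m\ge1$ and $k<N$ be
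integers. There are projections $q_n\in\A_n$, $n\le N$, and $n$-th martingale
differences $g_n,b_n\in\St$ such that
\[
q_{n-m}\,df_n\,q_{n-m}=g_n+b_n,\qquad k<n\le N,
\]
and the following estimates hold, with $q=\bigwedge_nq_n$:
\begin{enumerate}[\normalfont(a)]\itemsep=0.1cm
\item $\lambda\,\tau(1-q)\le m\|f\|_1$;
\item $\sum_n\|b_n\|_1\le 2m\|f\|_1$;
\item $\sum_n\|g_n\|_2^2\le 2m\lambda\|f\|_1$.
\end{enumerate}
\end{ltheorem}

We claim no novelty for the case $m=1$. It is a variant of the noncommutative
form of Gundy's decomposition \cite{Gu} due to Parcet and Randrianantoanina
\cite{PR}, and the proof of (c) streamlines the computation in
\cite[Lemma~3.4]{Ra}; see also \cite[Theorem~3.1]{JRWZ}. The general case
interlaces $m$ copies of this construction, one for each class of generations
modulo $m$.

Following \cite{CL}, a \emph{commuting Haar shift operator} is an operator $\Sha$
that is bounded on $L_2(\A)$ and is given by \eqref{eq:shift}, with symbols in
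the center of $\M$ and $a:=\sup\|\alpha^Q_{R,S}\|_\M<\infty$. For $P\in\dd$, we
denote by $\Sha^P$ the part of the series \eqref{eq:shift} in which $Q\subset P$.
These series are summed by generations, and \eqref{eq:shift} need only hold on
$\St$. Any usual mode of convergence will do, such as weak or almost everywhere
convergence: we only use that limits are linear and commute with multiplication
by bounded functions. The result to be proved is \cite[Theorem~B]{CL}, to which
we add an explicit bound.

\begin{ltheorem}\label{thm:B}
Let $\Sha$ be a commuting Haar shift operator of complexity $(r,s)$, with norm
$L$ on $L_2(\A)$. Suppose that
\begin{equation}\label{eq:testing}
\int_{\R^d}\|\Sha^P(1_P)(x)\|_\M^2\,d\mu(x)\le C\mu(P)
\qquad\text{for all }P\in\dd,
\end{equation}
and that
\begin{equation}\label{eq:Xi}
\Xi:=\sup\big\{\|\phi_R\|_{L_\infty(\mu)}\|\psi_S\|_{L_1(\mu)}:
Q\in\dd,\ R\in\dd_r(Q),\ S\in\dd_s(Q)\big\}<\infty .
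\end{equation}
Then $\Sha$ is bounded from $L_1(\A)$ to $L_{1,\infty}(\A)$. More precisely, for
an absolute constant $c$,
\[
\|\Sha f\|_{1,\infty}\le c\,(r+1)(L+K)\,\|f\|_1,
\qquad\text{where}\quad K=(r+1)\,2^{sd}a\,\Xi+\sqrt C .
\]
\end{ltheorem}

The factor in front of $a\,\Xi$ is thus of order $r^22^{sd}$, while in \cite{CL}
it is of order $r^32^{(r+s)d}$. Finite measures and lattices with quadrants,
for which \cite{CL} refers to \cite{LMP}, are included in the proof.

Separating generations modulo the complexity is a familiar device in the scalar
theory. There one slices a cancellative shift into martingale transforms with
respect to sparser filtrations \cite{Tr,TV}; see also the last section of
\cite{LMP} for comments on shifts and martingale transforms. Slicing a
non-cancellative shift can destroy its $L_2$ bound (Remark~\ref{rem:slices}).
We therefore leave the operator whole and separate the martingale differences
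of the function, which are orthogonal whatever the operator is.

\section{The delayed Gundy decomposition}

We first dispose of the coarse scales, which Theorem~\ref{thm:A} does not see.
A \emph{quadrant} is the union of all the dyadic ancestors of a cube. The
quadrants partition $\R^d$. If all of them have infinite measure, the projection
in the next lemma is $e=0$.

\begin{lemma}\label{lem:coarse}
Let $f\in\St$ be positive and let $\lambda>0$. There are a projection
$e\in\bigcap_n\A_n$ and an integer $k$ such that
\[
\lambda\,\tau(e)\le\|f\|_1,\qquad \|(1-e)f_k\|_2^2\le2\lambda\|f\|_1 .
\]
\end{lemma}

\begin{proof}
Assume $f\neq0$. Let $w$ be the function equal to the average of $f$ on each
quadrant of finite positive measure, and to zero elsewhere. Then $w\ge0$ and
$\|w\|_1\le\|f\|_1$. Moreover $f_k\to w$ in $L_2(\A)$ as $k\to-\infty$. Indeed, by
linearity it suffices to consider $x1_Q$ with $\mu(Q)>0$, and then
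$\E_k(x1_Q)=x\,\mu(Q)\mu(Q_k)^{-1}1_{Q_k}$, where the ancestors $Q_k\in\dd_k$ of
$Q$ increase to a quadrant. The projection $e=1_{(\lambda,\infty)}(w)$ is
constant on quadrants, and it satisfies $\lambda\tau(e)\le\|f\|_1$ and
$\|(1-e)w\|_2^2\le\lambda\|f\|_1$. Any sufficiently negative $k$ will do.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:A}}
Relabel the generations so that $k=0$. We run Cuculescu's construction \cite{Cu}
in steps of length $m$. Put $q_n=1$ for $n\le-m$, and for $-m<n\le N$ define
\[
p_n=1_{(\lambda,\infty)}(q_{n-m}f_nq_{n-m}),\qquad q_n=q_{n-m}-p_n .
\]
Since $p_n\le q_{n-m}$, each $q_n$ is a projection in $\A_n$. The step functions
$y_n=q_nf_nq_n$ and $u_n=p_nf_np_n$ are the spectral parts of
$q_{n-m}f_nq_{n-m}$ corresponding to $[0,\lambda]$ and $(\lambda,\infty)$. Hence,
for $-m<n\le N$,
\begin{equation}\label{eq:split}
q_{n-m}f_nq_{n-m}=y_n+u_n,\qquad 0\le y_n\le\lambda,\qquad u_n\ge\lambda p_n .
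\end{equation}
For $1\le n\le N$ we set
\[
g_n=\D_ny_n,\qquad b_n=\D_nu_n .
\]
As $q_{n-m}\in\A_{n-1}$, applying $\D_n$ to the identity in \eqref{eq:split}
gives $q_{n-m}df_nq_{n-m}=g_n+b_n$.

Summing $p_n=q_{n-m}-q_n$ we get
$\sum_{-m<n\le N}p_n+\sum_{N-m<n\le N}q_n=m1$. Multiply by $f$ and take traces.
Since $p_n,q_n\in\A_n$, we have $\tau(p_nf)=\tau(u_n)$ and
$\tau(q_nf)=\tau(y_n)$, so
\begin{equation}\label{eq:mass}
\sum_{-m<n\le N}\tau(u_n)+\sum_{N-m<n\le N}\tau(y_n)=m\|f\|_1 .
\end{equation}
This proves (a), because $1-q=\bigvee_np_n$ and $\lambda\tau(p_n)\le\tau(u_n)$.
It also proves (b), because $\|b_n\|_1\le2\tau(u_n)$.

To prove (c), fix $1\le n\le N$ and write $y=y_{n-m}$. As $y$ belongs to
$\A_{n-m}$ and $y=q_{n-m}\,y\,q_{n-m}$, we obtain from \eqref{eq:split} that
\[
\tau\big(y(y_n+u_n)\big)=\tau(yf_n)=\tau(yf_{n-m})=\|y\|_2^2 .
\]
Since $\D_ny=0$ and $0\le y\le\lambda$, it follows that
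\begin{align*}
\|g_n\|_2^2\le\|y_n-y\|_2^2
&=\|y_n\|_2^2-\|y\|_2^2+2\tau(yu_n)\\
&\le\|y_n\|_2^2-\|y_{n-m}\|_2^2+2\lambda\tau(u_n).
\end{align*}
The sum over $n$ telescopes. Using $\|y_n\|_2^2\le\lambda\tau(y_n)$ and then
\eqref{eq:mass}, we conclude that
\[
\sum_{n=1}^N\|g_n\|_2^2
\le\lambda\sum_{N-m<n\le N}\tau(y_n)+2\lambda\sum_{n=1}^N\tau(u_n)
\le2m\lambda\|f\|_1 . \eqno\square
\]

\section{Haar shift operators with central symbols}

From now on $\Sha$ is as in Theorem~\ref{thm:B} and $m=r+1$. Let $T_j$ be the
part of \eqref{eq:shift} in which $Q\in\dd_j$. An element of $\A_j$ is constant
on each such $Q$, and hence on $R$ and $S$, and it commutes with the symbols.
Therefore
\begin{equation}\label{eq:module}
T_j(uhv)=u\,T_j(h)\,v\qquad\text{for }u,v\in\A_j\text{ and }h\in\St .
\end{equation}
The next lemma says that $\Sha$ acts on martingale differences like a martingale
transform with delay $m$.

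\begin{lemma}\label{lem:shift}
If $h\in\St$ is an $n$-th martingale difference, then
\begin{enumerate}[\normalfont(a)]\itemsep=0.1cm
\item $\Sha(uhv)=u\,\Sha(h)\,v$ for all $u,v\in\A_{n-m}$;
\item $\|\Sha h\|_1\le K\|h\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\phi_R$ that occur in $T_j$ are constant on the cubes of
$\dd_{j+m}$, so $T_j=T_j\E_{j+m}$. As $\E_{n-1}h=0$, this gives
$\Sha h=\sum_{j\ge n-m}T_jh$. The same formula applies to $uhv$, which is again
an $n$-th martingale difference, and (a) follows from \eqref{eq:module}.

For (b), write $h=\sum_{P\in\dd_n}h_P1_P$, a finite sum. The terms with $j\ge n$
can be grouped according to the cube $P$ that contains $Q$, so that
\[
\Sha h=\sum_{j=n-m}^{n-1}T_jh+\sum_{P\in\dd_n}h_P\,\Sha^P(1_P).
\]
Each of the $m$ terms of the first sum satisfies, by \eqref{eq:Xi},
\[
\|T_jh\|_1\le a\sum_{Q\in\dd_j}\sum_{\substack{R\in\dd_r(Q)\\ S\in\dd_s(Q)}}
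\|h1_R\|_1\,\|\phi_R\|_{L_\infty(\mu)}\|\psi_S\|_{L_1(\mu)}
\le2^{sd}a\,\Xi\,\|h\|_1 .
\]
Since $\Sha^P(1_P)$ vanishes outside $P$, the Cauchy-Schwarz inequality and
\eqref{eq:testing} bound the $L_1$ norm of the second sum by
\[
\sum_{P\in\dd_n}\|h_P\|_{L_1(\M)}\int_P\|\Sha^P(1_P)\|_\M\,d\mu
\le\sqrt C\sum_{P\in\dd_n}\|h_P\|_{L_1(\M)}\,\mu(P)=\sqrt C\,\|h\|_1 .\qedhere
\]
\end{proof}

Besides Chebyshev's inequality, we shall use two standard facts about
$\tau$-measurable operators \cite{FK}. First,
$\tau\{|x+x'|>t+t'\}\le\tau\{|x|>t\}+\tau\{|x'|>t'\}$ for $t,t'\ge0$. Second, if
$p$ is a projection, then $\tau\{|px|>0\}$ and $\tau\{|xp|>0\}$ are at most
$\tau(p)$.

\subsection*{Proof of Theorem \ref{thm:B}}
We may assume that $L>0$. Let $f\in\St$ be positive, let $t>0$ and put
$\lambda=t/L$. Take $e$ and $k$ from Lemma~\ref{lem:coarse}, choose $N>k$ with
$f=f_N$, and apply Theorem~\ref{thm:A}. With sums over $k<n\le N$, put
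\[
F=f-f_k=\sum_ndf_n,\qquad g=\sum_ng_n,\qquad b=\sum_nb_n .
\]
Since $q\le q_{n-m}$, Lemma~\ref{lem:shift}(a) yields the key identity
\[
q\,\Sha(F)\,q=\sum_nq\,\Sha(q_{n-m}\,df_n\,q_{n-m})\,q
=q\,\Sha(g)\,q+q\,\Sha(b)\,q .
\]
Also $\Sha(ef_k)=e\,\Sha(f_k)$ by \eqref{eq:module}, because $e$ lies in every
$\A_j$. Hence $\Sha f=U+V+W$, where
\begin{align*}
U&=e\,\Sha(f_k)+(1-q)\,\Sha(F)+q\,\Sha(F)(1-q),\\
V&=\Sha\big((1-e)f_k\big)+q\,\Sha(g)\,q,\\
W&=q\,\Sha(b)\,q .
\end{align*}
We use the orthogonality of the $g_n$ for $V$, and Lemma~\ref{lem:shift}(b) for
$W$. The estimates of Lemma~\ref{lem:coarse} and Theorem~\ref{thm:A} then give
\begin{align*}
\tau\{|U|>0\}&\le\tau(e)+2\tau(1-q)\le3m\lambda^{-1}\|f\|_1,\\
\|V\|_2^2&\le2L^2\Big(\|(1-e)f_k\|_2^2+\sum_n\|g_n\|_2^2\Big)
\le8mL^2\lambda\|f\|_1,\\
\|W\|_1&\le K\sum_n\|b_n\|_1\le2mK\|f\|_1 .
\end{align*}
Recalling that $\lambda=t/L$, we arrive at
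\[
t\,\tau\{|\Sha f|>2t\}\le t\,\tau\{|U|>0\}+t^{-1}\|V\|_2^2+\|W\|_1
\le m(11L+2K)\|f\|_1 .
\]

An arbitrary $f\in\St$ is a combination, with coefficients $\pm1$ and $\pm i$, of
four positive step functions of $L_1$ norm at most $\|f\|_1$. So the stated
inequality holds on $\St$, and $\Sha$ extends by density to a bounded map from
$L_1(\A)$ into the complete space $L_{1,\infty}(\A)$. The extension agrees with
$\Sha$ on $L_1(\A)\cap L_2(\A)$, since $\St$ is dense there and convergence in
$L_2(\A)$ or in $L_{1,\infty}(\A)$ implies convergence in measure. \qed

\begin{remark}\label{rem:offdiag}
Let us see what the delay saves. If $p_n$ and $q_n$ are the ordinary Cuculescu
projections, the off-diagonal part in \cite{CCP} is
$\sum_n(p_nfq_n+q_nfp_n)$. The compression $q\,T_j(p_nfq_n)\,q$ vanishes for
$j\ge n$ by \eqref{eq:module}, and for $j<n-r$ because $\E_n(p_nfq_n)=0$. The $r$
generations in between survive and have to be estimated. With delay $r+1$, the
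compression $q_{n-m}f_nq_{n-m}$ that the shift allows is exactly the operator
diagonalized in \eqref{eq:split}, so these terms never arise.
\end{remark}

\begin{remark}\label{rem:slices}
It matters that $\Sha$ itself is never split in the $L_2$ estimate. For Lebesgue
measure, $\sum_{j=1}^{2N}(-1)^j\E_j=\sum_{j=1}^N\D_{2j}$ is a shift of complexity
$(1,1)$ with respect to $\phi_Q=\psi_Q=|Q|^{-1/2}1_Q$, and
$L=a=C=\Xi=1$. Its slice $\sum_{j=1}^N\E_{2j}$ has norm $N$ on $L_2(\A)$.
\end{remark}

\begin{remark}
The necessity of \eqref{eq:Xi} is not part of Theorem~\ref{thm:B}. Under the
non-degeneracy assumption of \cite{LMP} it follows by testing, as it does there.
Suppose that $\Phi$ is cancellative and that $|\alpha^Q_{R,S}|\ge\delta1$ for
some $\delta>0$ and all $Q,R,S$. Given $R\in\dd_r(Q)$ with $\phi_R\ne0$, let $J$
be a child of $R$ of positive measure on which
$|\phi_R|=\|\phi_R\|_{L_\infty(\mu)}$. Take a projection $\pi\in\M$ with
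$0<\nu(\pi)<\infty$ and put $f=\pi\big(\mu(J)^{-1}1_J-\mu(R)^{-1}1_R\big)$. Then
$\|f\|_1\le2\nu(\pi)$ and $\langle f,\phi_{R'}\rangle=0$ for $R'\ne R$. Thus
$|\Sha f|\ge\delta\|\phi_R\|_{L_\infty(\mu)}|\psi_S|\,\pi$ on each
$S\in\dd_s(Q)$. Since $\psi_S$ is constant on the $2^d$ children of $S$,
\[
\|\Sha f\|_{1,\infty}\ge
2^{-d}\delta\,\nu(\pi)\,\|\phi_R\|_{L_\infty(\mu)}\|\psi_S\|_{L_1(\mu)},
\]
and so weak-type $(1,1)$ forces $\Xi<\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CCP}
L.~Cadilhac, J.M. Conde-Alonso, and J.~Parcet.
Spectral multipliers in group algebras and noncommutative Calder\'on-Zygmund
theory. {\em J. Math. Pures Appl.}, 163:450--472, 2022. arXiv:2105.05036.

\bibitem{CL}
J.M. Conde-Alonso and L.D. L\'opez-S\'anchez.
Operator-valued dyadic harmonic analysis beyond doubling measures.
{\em Proc. Amer. Math. Soc.}, 144:3869--3885, 2016. arXiv:1412.4937.

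\bibitem{Cu}
I.~Cuculescu. Martingales on von Neumann algebras.
{\em J. Multivariate Anal.}, 1:17--27, 1971.

\bibitem{FK}
T.~Fack and H.~Kosaki. Generalized $s$-numbers of $\tau$-measurable operators.
{\em Pacific J. Math.}, 123:269--300, 1986.

\bibitem{Gu}
R.F. Gundy. A decomposition for $L^1$-bounded martingales.
{\em Ann. Math. Statist.}, 39:134--138, 1968.

\bibitem{JRWZ}
Y.~Jiao, N.~Randrianantoanina, L.~Wu, and D.~Zhou.
Square functions for noncommutative differentially subordinate martingales.
arXiv:1901.08752.

\bibitem{LMP}
L.D. L\'opez-S\'anchez, J.M. Martell, and J.~Parcet.
Dyadic harmonic analysis beyond doubling measures.
{\em Adv. Math.}, 267:44--93, 2014.

\bibitem{Pa}
J.~Parcet. Pseudo-localization of singular integrals and noncommutative
Calder\'on-Zygmund theory. {\em J. Funct. Anal.}, 256:509--593, 2009.

\bibitem{PR}
J.~Parcet and N.~Randrianantoanina.
Gundy's decomposition for non-commutative martingales and applications.
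{\em Proc. London Math. Soc.}, 93:227--252, 2006.

\bibitem{Ra}
N.~Randrianantoanina. Non-commutative martingale transforms.
{\em J. Funct. Anal.}, 194:181--212, 2002.

\bibitem{Tr}
S.~Treil. Sharp $A_2$ estimates of Haar shifts via Bellman function.
arXiv:1105.2252.

\bibitem{TV}
S.~Treil and A.~Volberg.
Entropy conditions in two weight inequalities for singular integral operators.
arXiv:1408.0385.

\end{thebibliography}

\end{document}
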